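\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bv}{\mathbf v}
\newcommand{\bs}{\mathbf s}
\newcommand{\bw}{\mathbf w}
\newcommand{\bI}{\mathbf I}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\Av}{Av}
\DeclareMathOperator{\Mid}{mid}
\DeclareMathOperator{\Out}{out}

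\title{\bf Optimal robust estimation of arbitrary functionals\\ of a high-dimensional Gaussian mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Portfolio allocation and discriminant analysis call for functionals of a high-dimensional mean, such as $\bmu^T\bSigma^{-1}\bmu$, and their data contain outliers. We determine the cost of outliers for all functionals at once. Suppose an adversary inspects $n$ Gaussian observations with known covariance and replaces $k$ of them, where $k/n$ is below a universal constant. For every dimension, parameter space, functional and metric loss, the minimax error under this contamination agrees with the minimax error on clean data at failure probability $\exp(-k^2/n)$. The agreement is up to a factor two in the loss and universal constants in the sample size and the exponent. No logarithm is lost, and no entropy or smoothness condition is needed. In particular, every estimator can be made robust to $\sqrt n$ outliers at a constant cost. The proof constructs, for any bounded Lipschitz function of a sum of Gaussian vectors, a nearly unbiased estimator with bounded differences. As applications we obtain the exact robust rates for the sparse quadratic functional and for the $\ell_1$ norm.
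\end{abstract}

\section{Introduction}

Many questions in multivariate statistics concern one number computed from a high-dimensional mean vector $\bmu$. A leading example is $\bmu^T\bSigma^{-1}\bmu$, which is the squared maximum Sharpe ratio in portfolio allocation and determines the Bayes error in linear discriminant analysis. Such a functional can often be estimated well when $\bmu$ itself cannot. For clean data there is an extensive minimax theory of linear functionals \citep{dl91}, quadratic functionals \citep{dn90,cct17} and nonsmooth functionals \citep{lns99,cl11}. \citet{fwz19} found optimal rates for $\bmu^T\bSigma^{-1}\bmu$ when $\bSigma$ is unknown and $\bSigma^{-1}\bmu$ is sparse. They also fed robust estimates of $\bmu$ and $\bSigma$ into their procedure. The bias of these inputs proved hard to track, and they left the optimal rate under heavy tails open.

The obstacle they met is a general one. Optimal estimators of functionals rely on delicate cancellations, and the usual ways of making an estimator robust destroy them. We study this obstacle in the other standard model of imperfect data, adversarial contamination \citep{huber64,dk23}.

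The general theory for this model concerns estimation of the whole parameter. There the squared error is typically the clean rate plus $\epsilon^2$, where $\epsilon$ is the fraction of outliers \citep{cgr16,pn24,pn26}. The proofs take a union bound over a net of the parameter space, so they do not reach rates faster than the rate of learning $\bmu$. Functionals behave differently. Testing $\bmu=\mathbf 0$ against $\|\bmu\|_2\ge\alpha$ in dimension $p$ takes $\sqrt p/\alpha^2+p\epsilon^2/\alpha^4$ observations, up to logarithms, so contamination and dimension multiply \citep{n22,chlln23}. \citet{gc22} treated sparse alternatives, and \citet{ln23} treated quadratically convex orthosymmetric constraints, again up to logarithms. These are the closest earlier results that we know. Each concerns a simple null hypothesis and a particular class of alternatives.

We show that one law governs all such problems. In the Gaussian model with known covariance,
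\begin{center}
\emph{tolerating $k$ outliers among $n$ observations is as hard as\\ attaining failure probability $e^{-k^2/n}$ without outliers.}
\end{center}
This holds up to universal constants for every parameter space, functional and metric loss, including tests between two arbitrary composite hypotheses. Robust minimax theory in this model thus reduces to classical minimax theory at a prescribed confidence level. That robustness implies high confidence follows from the classical blowing-up lemma. Our contribution is the converse.

The covariance matrix is known throughout. We do not settle the corresponding question for unknown $\bSigma$, nor the heavy-tail question of \citet{fwz19}. Our estimators are not computationally efficient.

Section~\ref{sec:prelim} gives the setup, the lower bound and two examples. Section~\ref{sec:main} states the main theorem, describes the estimator and works out two functionals. All proofs are in Section~\ref{sec:proofs}.

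\medskip\noindent\textbf{Notation.} We write $[n]=\{1,\dots,n\}$, and $a\wedge b$, $a\vee b$ for the minimum and maximum. The number of nonzero entries of a vector is $\|\cdot\|_0$. Lipschitz constants refer to $\|\cdot\|_2$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants. The standard normal distribution function is $\Phi$, and $\bz$ denotes a $N(\mathbf 0,\bI_p)$ vector independent of everything else. We use $\Av$ for an average over a finite set. For two samples $\bX,\bX'\in(\RR^p)^n$, the Hamming distance $d_H(\bX,\bX')$ is the number of observations in which they differ.

\section{Preliminaries and examples}\label{sec:prelim}

Let $\bX=(\bx_1,\dots,\bx_n)$ consist of independent $N(\bmu,\bSigma)$ vectors, where $\bSigma\succ0$ is known and $\bmu$ lies in an arbitrary set $\Theta\subseteq\RR^p$. The target is $F(\bmu)$, where $F$ is any map from $\Theta$ to a separable metric space $(\cM,d)$. An adversary who knows $\bmu$, the estimator and $\bX$ hands us a sample $\bX'$ with $d_H(\bX,\bX')\le k$. We put $\epsilon=k/n$. Since $\Theta$ and $F$ are arbitrary, we may whiten the data, and we take $\bSigma=\bI_p$ from now on.

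A Borel map $\widehat F:(\RR^p)^n\to\cM$ is \emph{$(\rho,k,\delta)$-accurate} if for each $\bmu\in\Theta$ there is a Borel set $A$ with $\PP_{\bmu}(\bX\in A)\ge1-\delta$ such that
\[
d\big(\widehat F(\bX'),F(\bmu)\big)\le\rho\qquad\text{whenever }\bX\in A\text{ and }d_H(\bX,\bX')\le k .
\]
The minimax error is
\[
Q(n,k,\delta)=\inf\{\rho\ge0:\ \text{some estimator is }(\rho,k,\delta)\text{-accurate}\}.
\]
For $k=0$ this is the minimax quantile studied by \citet{mvs24}. We always assume $0<\delta\le1/4$, and we write
\begin{equation}\label{eq:L}
L=\frac{k^2}{n}+\log\frac1\delta .
\end{equation}

We begin with the easy direction. It is a form of the blowing-up lemma \citep{agk76}, which has been used to bound robustness by \citet{mdm19}, among others.

\begin{prop}\label{prop:lower}
For all $n$, $k$ and $\delta$,
\[
Q(n,k,\delta)\ \ge\ Q\big(n,\,0,\,\tfrac14\wedge e^{-L/3}\big).
\]
\end{prop}

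\subsection{Portfolio allocation}

Let $\bx_i$ be the vector of excess returns in period $i$. The largest squared Sharpe ratio of a portfolio is $\bmu^T\bSigma^{-1}\bmu$. Constraints on the portfolio lead to other functionals. For instance, under the position limits $\|\bw\|_\infty\le1/p$ the largest expected return is $\|\bmu\|_1/p$, which is not smooth. Treating $\bSigma$ as known is a common idealization here, because covariances can be measured much more accurately than means \citep{merton80}. The outliers may be recording errors or crisis periods, and they need not be independent of the other observations.

\subsection{Discriminant analysis and composite tests}

For two equally likely classes $N(\pm\bmu,\bSigma)$, the Bayes error is $\Phi\{-(\bmu^T\bSigma^{-1}\bmu)^{1/2}\}$. Deciding whether it lies below one level or above another is a test between two composite hypotheses. Any test between disjoint sets $\Theta_0$ and $\Theta_1$ fits our setup, with $\Theta=\Theta_0\cup\Theta_1$, $\cM=\{0,1\}$ and $F$ the indicator of $\Theta_1$. Then $Q(n,k,\delta)=0$ exactly when some test tolerates $k$ outliers with both error probabilities at most $\delta$.

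\section{Minimax estimation under contamination}\label{sec:main}

\subsection{Optimal estimation of an arbitrary functional}

Our main result is the converse of Proposition~\ref{prop:lower}.

\begin{thm}\label{thm:main}
There are universal constants $c,C>0$ such that, for every $p$, $\Theta$, $F$ and $(\cM,d)$, and whenever $L\le n/C$,
\[
Q(n,k,\delta)\ \le\ 2\,Q\big(\lfloor cn\rfloor,\,0,\,e^{-CL}\big).
\]
\end{thm}

Suppose a clean rate changes by a constant factor when $n$ and $\log(1/\delta)$ do. Then the two bounds give the robust rate exactly: one replaces $\log(1/\delta)$ by $\epsilon^2n+\log(1/\delta)$. If the clean rate is known only at a fixed confidence level, we still have the following.

\begin{cor}\label{cor:eff}
There is a universal constant $c'>0$ such that, whenever $L\le c'n$,
\[
Q(n,k,\delta)\ \le\ 6\,Q\big(\lfloor c'n/L\rfloor,\,0,\,1/4\big).
\]
\end{cor}

Several comments are in order.

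\medskip\noindent\textbf{Remark 1.} For fixed $\delta$ we have $n/L\asymp n\wedge\epsilon^{-2}$. So in every problem a contaminated sample is worth at least a constant times $n\wedge\epsilon^{-2}$ clean observations. In particular, $\sqrt n$ outliers cost only constant factors. The order $n\wedge\epsilon^{-2}$ cannot be improved, as the estimation of a scalar mean shows.

\medskip\noindent\textbf{Remark 2.} For a testing problem, let $E(n)$ be the supremum of the $\ell$ for which both error probabilities can be made at most $e^{-\ell}$ with $n$ clean observations. Take $\delta=1/4$. No test tolerates more than $\sqrt{3nE(n)}$ outliers. If $E(\lfloor cn\rfloor)\wedge n$ exceeds a universal constant, some test tolerates a constant multiple of $n\wedge\sqrt{nE(\lfloor cn\rfloor)}$ outliers.

\medskip\noindent\textbf{Remark 3.} The square root uses the Gaussian model. Testing Bernoulli$(0)$ against Bernoulli$(q)$, for small $q$, has error exponent of order $nq$ and tolerates only order $nq$ outliers. Likewise, a majority vote over $\ell$ blocks gives error exponent of order $\ell$ and tolerates only order $\ell$ outliers. The absence of a logarithm also uses the shape of the noise: for unknown sub-Gaussian noise, a factor $\sqrt{\log(1/\epsilon)}$ is unavoidable even for the mean \citep{pn24}. The lower bound needs an adversary who sees the data, since oblivious adversaries can be strictly weaker \citep{chlln23}.

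\subsection{An estimator with bounded differences}\label{sec:construct}

Theorem~\ref{thm:main} is deduced from the next result, which contains the main work.

\begin{thm}\label{thm:bd}
Let $m,r\ge1$ be integers and $n\ge 8m\vee32r$. To every $1$-Lipschitz function $g:\RR^p\to[-r,r]$ one can assign a continuous statistic $T_g:(\RR^p)^n\to[-r,r]$ with these properties.
\begin{enumerate}
\item[(i)] $|T_g(\bX)-T_g(\bX')|\le2\,d_H(\bX,\bX')$ for all $\bX,\bX'$.
\item[(ii)] If $g+g'\le0$ everywhere, then $T_g+T_{g'}\le0$ everywhere.
\item[(iii)] For every $\bmu\in\RR^p$,
\[
\Big|\EE_{\bmu}T_g(\bX)-\EE\, g\big(m\bmu+\sqrt{2m+1}\,\bz\big)\Big|\le2+1500\,\frac{rm}{n}.
\]
\end{enumerate}
\end{thm}

The obvious unbiased estimator is $g(\bx_1+\dots+\bx_m+\sqrt{m+1}\,\bz)$, but a single outlier can move it across its whole range. Removing the outliers does not fully solve the problem. The $k$ most extreme clean observations in a given direction have size $\sqrt{\log(n/k)}$, and the adversary can delete them. A median avoids this factor if the direction is fixed. For nonlinear $g$, however, the relevant direction depends on the data, and the adversary can steer it. We therefore build the sum one term at a time, by a backward recursion, and take a robust average at each step.

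\medskip\noindent\emph{A four-point average.} For real numbers with order statistics $\xi_{(1)}\le\dots\le\xi_{(4)}$, let
\[
\Mid(\xi)=\tfrac12(\xi_{(2)}+\xi_{(3)}),\qquad \Out(\xi)=\tfrac12(\xi_{(1)}+\xi_{(4)}).
\]
A \emph{batch} is a set $b\subseteq[n]$ with four elements. For $i\in b$, let $\bx_i^*=\frac12\sum_{j\in b}\bx_j-\bx_i$ be the reflection of $\bx_i$ in the batch mean. For a function $a:\RR^p\to\RR$, define
\begin{align}
M_ba(\bv)&=\Mid\big(a(\bv+\bx_i):i\in b\big),\notag\\
U_ba(\bv)&=\tfrac12M_ba(\bv)+\tfrac12\Out\big(a(\bv+\bx_i^*):i\in b\big).\label{eq:U}
\end{align}
The operator $U_b$ is monotone in $a$. It is exactly unbiased for $\EE\,a(\bv+\bx_1)$, whatever $a$ is, because the reflected batch has the same law as the original one. And if $a$ is affine, then $U_ba=M_ba$, which ignores the largest and smallest values.

\medskip\noindent\emph{The recursion.} Let $Gf(\bv)=\EE f(\bv+\bz)$. Call $R\subseteq[n]$ \emph{admissible at level $t$} if $|R|\ge2r+4t$. For such $R$ and each integer $\kappa$ we define a function $V^\kappa_{t,R}:\RR^p\to[-r,r]$. Put $V^\kappa_{t,R}\equiv r$ if $\kappa>r$, and $V^\kappa_{t,R}\equiv-r$ if $\kappa<-r$. For $|\kappa|\le r$, put $V^\kappa_{0,R}=g$ and
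\begin{equation}\label{eq:rec}
V^\kappa_{t,R}(\bv)=\max_{\substack{D\subseteq R\\|D|\le r+\kappa}}\ \min_{\substack{E\subseteq R\\|E|\le r-\kappa}}\ \Av_{b\subseteq R\setminus(D\cup E)}\ U_b\big[GV^\kappa_{t-1,R\setminus b}\big](\bv).
\end{equation}
At each step two players discard observations, one to raise the value and the other to lower it. The integer $\kappa$ shifts the budget between them. Our statistic averages over this shift:
\begin{equation}\label{eq:T}
T_g(\bX)=\Av_{|\kappa|\le r}\ GV^\kappa_{m,[n]}(\mathbf 0).
\end{equation}

Changing one observation can be undone by changing $\kappa$ by two, which gives (i). For (iii) we must show that discarding costs little on clean data. This is true when the function being averaged is nearly affine, since $U_b$ is then close to $M_b$. The exact unbiasedness of $U_b$ yields a gradient inequality which bounds the total departure from affinity over all $m$ steps. The recursion is in the spirit of game-theoretic schemes for parabolic equations \citep{ks06}, and the gradient inequality is a discrete analogue of the usual one for the heat semigroup \citep{bl96}.

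\subsection{The quadratic functional}

We now take $F(\bmu)=\|\bmu\|_2^2$ on
\[
\Theta(s,\tau)=\{\bmu\in\RR^p:\ \|\bmu\|_0\le s,\ \|\bmu\|_2^2\le\tau\},\qquad1\le s\le p,\quad\tau>0 .
\]
This is the problem of \citet{fwz19} with $\bSigma=\bI_p$. When $s=p$, whitening shows that it covers $\bmu^T\bSigma^{-1}\bmu$ for every known $\bSigma$.

\begin{thm}\label{thm:quad}
Let $C$ be as in Theorem~\ref{thm:main}. If $L\le n/C$, then
\[
Q(n,k,\delta)\asymp\tau\wedge\Big\{\sqrt{\frac{\tau L}{n}}+\frac sn\log\Big(1+\frac{\sqrt{pL}}{s}\Big)\Big\}.
\]
\end{thm}

\noindent\textbf{Remark 4.} Fix $\delta$. For $k=0$ we recover the rate of \citet{cct17}, whose elbow is at $s\asymp\sqrt p$. Contamination moves the elbow to $s\asymp\sqrt p+\epsilon\sqrt{np}$, so sparsity is useful over a wider range. For $s=p$ the rate is
\[
\tau\wedge\big\{(n^{-1/2}+\epsilon)\big(\sqrt\tau+\sqrt{p/n}\big)\big\}.
\]
The product $\epsilon\sqrt{p/n}$ is the term found for testing by \citet{n22} and \citet{chlln23}. Here it arises from the ordinary chi-squared deviation $\sqrt{pL}/n$ at $L=\epsilon^2n$.

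\subsection{A nonsmooth functional}

Let $F(\bmu)=\|\bmu\|_1/p$ and $\Theta=\RR^p$. Both hypotheses in the least favorable test are now composite. The clean rate is $(n\log p)^{-1/2}$ \citep{cl11}, and it beats the plug-in rate through a high-order bias correction.

\begin{thm}\label{thm:l1}
If $L\le n/C$, then
\[
Q(n,k,\delta)\asymp\frac1{\sqrt{n\log(e+p/L)}}+\sqrt{\frac{L}{np}} .
\]
\end{thm}

\noindent\textbf{Remark 5.} Fix $\delta$ and $\gamma\in(0,1)$. Within the range of the theorem, the clean rate survives $k=\sqrt{np^{1-\gamma}}$ outliers. The gain over the rate $n^{-1/2}$ disappears when $k\asymp\sqrt{np}$.

\section{Proof of the main results}\label{sec:proofs}

Section~\ref{sec:lemmas} contains four lemmas. Section~\ref{sec:pfbd} proves Theorem~\ref{thm:bd}, and Section~\ref{sec:pfmain} proves Theorem~\ref{thm:main}, Proposition~\ref{prop:lower} and Corollary~\ref{cor:eff}. Sections~\ref{sec:pfquad} and~\ref{sec:pfl1} treat the two examples. The standard facts that we use are stated in Section~\ref{sec:ref}.

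\subsection{Technical lemmas}\label{sec:lemmas}

The maps $\Mid$ and $\Out$ are nondecreasing in each argument, odd, and $1$-Lipschitz for the maximum norm. Hence $U_b$ is monotone, satisfies $U_b(-a)=-U_ba$, and maps $1$-Lipschitz functions with values in $[-r,r]$ to functions of the same kind. The operator $G$ has the same properties. Moreover, if $f$ is Lipschitz, then $Gf$ is smooth and $\nabla Gf=G\nabla f$.

Given $a$, $\bv$ and $b$, let $I\subset b$ index the two middle values of $a(\bv+\bx_i)$, and let $I^*\subset b$ index the two outer values of $a(\bv+\bx_i^*)$. Ties are broken by index. For a function $\phi$, put
\[
W_b\phi=\frac14\sum_{i\in I}\phi(\bv+\bx_i)+\frac14\sum_{i\in I^*}\phi(\bv+\bx_i^*).
\]
The selection always depends on $a$, and $W_ba=U_ba(\bv)$. For smooth $a$ and $\bx\sim N(\bmu,\bI_p)$, define
\[
\Lambda(a,\bv)=\EE\big\|\nabla a(\bv+\bx)-\EE\nabla a(\bv+\bx)\big\|_2^2 .
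\]

\begin{lem}\label{lem:kernel}
Let $f$ be a fixed bounded $1$-Lipschitz function, let $a=Gf$, and fix $\bv$. Suppose $\bx$ and $\bx_i$, $i\in b$, are independent $N(\bmu,\bI_p)$ vectors.
\begin{enumerate}
\item[(i)] $\EE\,W_b\phi=\EE\,\phi(\bv+\bx)$ for every bounded measurable $\phi$.
\item[(ii)] $\EE\{U_ba(\bv)-M_ba(\bv)\}^2\le4\Lambda(a,\bv)$.
\item[(iii)] $\EE\|\nabla a(\bv+\bx)\|_2^2\le\EE\|\nabla f(\bv+\bx+\bz)\|_2^2-\Lambda(a,\bv)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i): The $4\times4$ matrix $\frac12\one\one^T-\bI_4$ is orthogonal and fixes $\one$. So $(\bx_i^*)_{i\in b}$ has the same law as $(\bx_i)_{i\in b}$. The second sum in $W_b\phi$ therefore has the same expectation as $\sum_{i\in b\setminus I}\phi(\bv+\bx_i)$. Adding the first sum gives the claim.

Part (ii): Choose an affine function $h$ such that $\psi(\bx)=a(\bv+\bx)-h(\bx)$ satisfies $\EE\psi(\bx)=0$ and $\EE\nabla\psi(\bx)=\mathbf 0$. By the Poincar\'e inequality, $\EE\psi(\bx)^2\le\Lambda(a,\bv)$. If $\bar h$ is the average of the four values $h(\bx_i)$, then $h(\bx_i^*)=2\bar h-h(\bx_i)$, so
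\[
\Out(h(\bx_i^*))=2\bar h-\Out(h(\bx_i))=\Mid(h(\bx_i)).
\]
It follows that
\[
|U_ba(\bv)-M_ba(\bv)|\le\tfrac12\max_{i\in b}|\psi(\bx_i)|+\tfrac12\max_{i\in b}|\psi(\bx_i^*)| .
\]
The square of the right side is at most $\frac12\sum_{i\in b}\{\psi(\bx_i)^2+\psi(\bx_i^*)^2\}$, whose mean is $4\EE\psi(\bx)^2$.

Part (iii): Let $H=\nabla f(\bv+\bx+\bz)$, $H_0=\EE H$, $H_1=\EE(H\mid\bx)-H_0$ and $H_2=\EE(H\mid\bz)-H_0$. The vectors $H_0$, $H_1$, $H_2$ and $H-H_0-H_1-H_2$ are orthogonal in $L^2$. We have $\nabla a(\bv+\bx)=H_0+H_1$. Since $\bx-\bmu$ and $\bz$ have the same law, $\EE\|H_2\|_2^2=\EE\|H_1\|_2^2=\Lambda(a,\bv)$. Hence $\EE\|H\|_2^2\ge\EE\|H_0+H_1\|_2^2+\Lambda(a,\bv)$.
\end{proof}

The next lemma holds for arbitrary data.

\begin{lem}\label{lem:det}
Let $R$ be admissible at level $t$, and let $\kappa$ be an integer.
\begin{enumerate}
\item[(i)] $V^\kappa_{t,R}$ is $1$-Lipschitz, takes values in $[-r,r]$, and is nondecreasing in $\kappa$. It depends on the data only through $(\bx_i)_{i\in R}$, symmetrically and continuously.
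\item[(ii)] If $i\notin R$ and $R^+=R\cup\{i\}$, then $V^\kappa_{t,R}\le V^{\kappa+1}_{t,R^+}$ and $V^\kappa_{t,R^+}\le V^{\kappa+1}_{t,R}$.
\item[(iii)] If $g+g'\le0$, and $\widetilde V$ is built from $g'$ as $V$ is built from $g$, then $V^\kappa_{t,R}+\widetilde V^{-\kappa}_{t,R}\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $t$. All claims are clear for $t=0$. For $t\ge1$, the averages in \eqref{eq:rec} are over nonempty sets because $|D\cup E|\le2r$, and $R\setminus b$ is admissible at level $t-1$. Fix $\bv$.

Part (i): Averages, maxima and minima preserve the stated properties. Increasing $\kappa$ enlarges the budget of the maximizer, reduces that of the minimizer, and increases each term.

Part (ii): Both inequalities are trivial if $\kappa<-r$ or $\kappa\ge r$, so let $-r\le\kappa<r$.

For the first, let $D$ attain the maximum in $V^\kappa_{t,R}(\bv)$. In $V^{\kappa+1}_{t,R^+}(\bv)$ let the maximizer choose $D\cup\{i\}$. Any reply $E$ leaves the same batches as the pair $(D,E\setminus\{i\})$, which is allowed in $V^\kappa_{t,R}(\bv)$. For each such batch, $V^\kappa_{t-1,R\setminus b}\le V^{\kappa+1}_{t-1,R^+\setminus b}$ by induction. Monotonicity of $U_bG$ gives the inequality.

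For the second, let $D$ attain the maximum in $V^\kappa_{t,R^+}(\bv)$. In $V^{\kappa+1}_{t,R}(\bv)$ let the maximizer choose $D\setminus\{i\}$. A reply $E$ has at most $r-\kappa-1$ elements. It leaves the same batches as the pair $(D,E\cup\{i\})$, which is allowed in $V^\kappa_{t,R^+}(\bv)$. For each such batch, $V^\kappa_{t-1,R^+\setminus b}\le V^{\kappa+1}_{t-1,R\setminus b}$ by induction.

Part (iii): This is trivial if $|\kappa|>r$. Otherwise let $D$ and $D'$ attain the maxima in $V^\kappa_{t,R}(\bv)$ and $\widetilde V^{-\kappa}_{t,R}(\bv)$. Then $|D|\le r+\kappa$ and $|D'|\le r-\kappa$, so each set is an allowed reply to the other. Therefore
\[
V^\kappa_{t,R}(\bv)+\widetilde V^{-\kappa}_{t,R}(\bv)\le\Av_{b\subseteq R\setminus(D\cup D')}\Big\{U_bGV^\kappa_{t-1,R\setminus b}(\bv)+U_bG\widetilde V^{-\kappa}_{t-1,R\setminus b}(\bv)\Big\}.
\]
Each summand is nonpositive, by induction and because $U_bG$ is monotone and odd.
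\end{proof}

The last two lemmas are standard. The first appears, for example, in \citet{bl96}.

\begin{lem}\label{lem:probit}
Let $\phi:\RR^p\to[0,1]$ be measurable, let $\sigma>0$, and put $h(\bv)=\EE\phi(\bv+\sigma\bz)$. Then $\sigma\Phi^{-1}(h)$, truncated to $[-r,r]$, is $1$-Lipschitz. Also $\Phi(-u)\ge\frac14e^{-u^2}$ for $u\ge0$.
\end{lem}

\begin{proof}
View $\phi$ as a test of $N(\bv,\sigma^2\bI_p)$ against $N(\bv',\sigma^2\bI_p)$. The Neyman--Pearson lemma gives $h(\bv')\le\Phi\{\Phi^{-1}(h(\bv))+\|\bv-\bv'\|_2/\sigma\}$. For the tail bound, the event $(u,\infty)$ has probability $1/2$ under $N(u,1)$, and the likelihood ratio of $N(u,1)$ to $N(0,1)$ has second moment $e^{u^2}$. By the Cauchy--Schwarz inequality, $1/4\le\Phi(-u)e^{u^2}$.
\end{proof}

\begin{lem}\label{lem:chi}
Let $F$ be real-valued and $\ell\ge\log4$. Let $P_0$ be the law of the data at a parameter $\bnu_0$. Let $P_1$ be a mixture over parameters $\bnu$ with $|F(\bnu)-F(\bnu_0)|\ge\Delta$. If $1+\chi^2(P_1,P_0)\le e^{\ell/4}$, then no estimator has error less than $\Delta/2$ with probability at least $1-e^{-\ell}$ at all these parameters.
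\end{lem}

\begin{proof}
Otherwise the event $B=\{|\widehat F-F(\bnu_0)|\ge\Delta/2\}$ satisfies
\[
\tfrac12\le P_1(B)-P_0(B)\le\{\chi^2(P_1,P_0)\,e^{-\ell}\}^{1/2}.
\]
This gives $\chi^2(P_1,P_0)\ge e^\ell/4>e^{\ell/4}-1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bd}}\label{sec:pfbd}

The assumption on $n$ makes every set of at least $n-1$ indices admissible at level $m$. Range and continuity follow from Lemma~\ref{lem:det}(i). Part (ii) follows from Lemma~\ref{lem:det}(iii), by pairing $\kappa$ with $-\kappa$ in \eqref{eq:T}.

For part (i), suppose $\bX$ and $\bX'$ differ only in observation $i$. By Lemma~\ref{lem:det}(ii),
\[
V^\kappa_{m,[n]}\text{ computed from }\bX\ \le\ V^{\kappa+1}_{m,[n]\setminus\{i\}}\ \le\ V^{\kappa+2}_{m,[n]}\text{ computed from }\bX' .
\]
Summing over $|\kappa|\le r$ and telescoping gives $T_g(\bX)-T_g(\bX')\le4r/(2r+1)<2$. Symmetry and the triangle inequality complete the proof of (i).

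It remains to prove (iii). Put $\eta=16r/n\le1/2$. For $0\le t\le m$, let
\[
N_t=n-4(m-t),\qquad \bs_t\sim N\big((m-t)\bmu,\ (2m-2t+1)\bI_p\big),
\]
with $\bs_t$ independent of the data. Sets of size $N_t$ are admissible at level $t$. For $|\kappa|\le r$ and $|R|=N_t$, define
\[
u_t^\kappa=\EE\,V^\kappa_{t,R}(\bs_t),\qquad e_t^\kappa=\EE\|\nabla V^\kappa_{t,R}(\bs_t)\|_2^2\in[0,1].
\]
These do not depend on the choice of $R$. The gradient exists almost surely because $\bs_t$ has a density. We have $\EE_{\bmu}T_g=\Av_\kappa u_m^\kappa$ and $u_0^\kappa=\EE g(m\bmu+\sqrt{2m+1}\,\bz)$. So we must bound $|\Av_\kappa(u_m^\kappa-u_0^\kappa)|$.

Fix $t\ge1$, $|\kappa|\le r$ and a set $R$ of size $N=N_t\ge n/2+4$. Below, $\Av_b$ is the average over all batches in $R$, and $\bx\sim N(\bmu,\bI_p)$ is independent of everything else. Let
\[
a_b=GV^\kappa_{t-1,R\setminus b},\qquad \Lambda_t^\kappa=\EE\,\Lambda(a_b,\bs_t).
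\]
The function $a_b$ is independent of the observations in $b$, so Lemma~\ref{lem:kernel} applies conditionally on $a_b$ and $\bs_t$. Note also that $\bs_t+\bx+\bz$ has the law of $\bs_{t-1}$.

At each point $\bv$, the value $V^\kappa_{t,R}(\bv)$ is the average of $U_ba_b(\bv)$ over the batches disjoint from some set $J$ with $|J|\le2r$. The set $J$ depends on $\bv$ and on the data. Call a batch \emph{discarded} if it meets $J$, and let $\chi_b$ be the indicator of this event. The discarded fraction satisfies
\begin{equation}\label{eq:frac}
\pi=\Av_b\chi_b\le4|J|/N\le\eta .
\end{equation}

\medskip\noindent\emph{Step 1: the total departure from affinity is small.}
Fix the data. Partition $\RR^p$ into finitely many Borel sets according to $J$ and the index sets $I,I^*$ of all batches. On each piece, $V^\kappa_{t,R}$ coincides with a smooth function, so their gradients agree almost everywhere on it (Theorem~\ref{ref:rad}). Thus, for almost every $\bv$, the gradient $\nabla V^\kappa_{t,R}(\bv)$ is the average of $W_b\nabla a_b$ over the batches that are not discarded. Put $\Gamma_b=W_b\|\nabla a_b\|_2^2\in[0,1]$. By convexity and \eqref{eq:frac},
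\[
\|\nabla V^\kappa_{t,R}(\bv)\|_2^2\le\frac{\Av_b(1-\chi_b)\Gamma_b}{1-\pi}\le\Av_b\Gamma_b+\eta .
\]
Take $\bv=\bs_t$ and expectations. Lemma~\ref{lem:kernel}(i) and (iii) give
\[
e_t^\kappa\le\EE\|\nabla a_b(\bs_t+\bx)\|_2^2+\eta\le e_{t-1}^\kappa-\Lambda_t^\kappa+\eta .
\]
Summing over $t$, we obtain
\begin{equation}\label{eq:flat}
\sum_{t=1}^m\Lambda_t^\kappa\le1+m\eta .
\end{equation}

\medskip\noindent\emph{Step 2: a common center for all batches.}
The functions $a_b$ vary with $b$, so we compare them with functions that omit only one observation. Fix $\bv$. Let $\EE_{\bx}$ denote expectation over $\bx$ alone, and define
\[
c_0=\EE_{\bx}\,GV^\kappa_{t-1,R}(\bv+\bx),\qquad
\xi_i^\pm=GV^{\kappa\pm3}_{t-1,R\setminus\{i\}}(\bv+\bx_i),\qquad
\bar\xi_i^\pm=\EE_{\bx}\,GV^{\kappa\pm3}_{t-1,R\setminus\{i\}}(\bv+\bx).
\]
If $i\in b$, then $R\setminus b$ is obtained from $R\setminus\{i\}$ by removing three indices. By Lemma~\ref{lem:det}(i) and (ii),
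\[
\xi_i^-\le a_b(\bv+\bx_i)\le\xi_i^+\quad(i\in b),\qquad\bar\xi_i^-\le c_0\le\bar\xi_i^+ .
\]
Hence, for every batch $b$ containing $i$,
\begin{equation}\label{eq:zeta}
|a_b(\bv+\bx_i)-c_0|\le\zeta_i:=(\bar\xi_i^+-\bar\xi_i^-)+|\xi_i^+-\bar\xi_i^+|+|\xi_i^--\bar\xi_i^-| .
\end{equation}
The functions defining $\xi_i^\pm$ are $1$-Lipschitz and independent of $\bx_i$. By the Poincar\'e inequality, each of the last two terms has mean at most one.

The first term telescopes in $\kappa$. For any sequence $(v_\kappa)$ in $[-r,r]$, we have $\sum_{|\kappa|\le r}(v_{\kappa+3}-v_{\kappa-3})\le12r$. So the average of $\bar\xi_i^+-\bar\xi_i^-$ over $|\kappa|\le r$ is at most $6$. Writing $\bar\zeta^\kappa=\Av_{i\in R}\zeta_i$, we conclude that for every $\bv$,
\begin{equation}\label{eq:zetabar}
\Av_{|\kappa|\le r}\EE\,\bar\zeta^\kappa\le8 .
\end{equation}

\medskip\noindent\emph{Step 3: discarding changes the value little.}
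Abbreviate $V=V^\kappa_{t,R}(\bv)$, $U_b=U_ba_b(\bv)$ and $M_b=M_ba_b(\bv)$. Then
\[
\Av_bU_b-V=\Av_b\chi_b(U_b-c_0)-\pi(V-c_0).
\]
Since $\pi\le\eta\le1/2$, we have $|V-c_0|\le2\Av_b|U_b-c_0|$. Therefore
\begin{equation}\label{eq:split}
\big|\Av_bU_b-V\big|\le\Av_b(\chi_b+2\eta)|M_b-c_0|+\Av_b(\chi_b+2\eta)|U_b-M_b| .
\end{equation}

The two middle values of four numbers lie between the minimum and maximum of any three of them. So \eqref{eq:zeta} gives
\[
|M_b-c_0|\le\sum_{j\in b\setminus\{i\}}\zeta_j\qquad\text{for each }i\in b .
\]
For a discarded batch we choose $i\in J$. The bound then omits the term of the observation that the players selected, and this is why no logarithm appears. A given pair of indices lies in a fraction $12/\{N(N-1)\}$ of the batches. Hence
\[
\Av_b\chi_b|M_b-c_0|\le\sum_{i\in J}\sum_{j\in R\setminus\{i\}}\frac{12\,\zeta_j}{N(N-1)}\le\frac{24r}{N-1}\,\bar\zeta^\kappa\le3\eta\,\bar\zeta^\kappa .
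\]
Also $\Av_b|M_b-c_0|\le4\bar\zeta^\kappa$. So the first term in \eqref{eq:split} is at most $11\eta\bar\zeta^\kappa$.

For the second term, use $|y|\le1+y^2/4$, together with \eqref{eq:frac} and $\chi_b+2\eta\le2$. It is at most $3\eta+\frac12\Av_b(U_b-M_b)^2$.

Now take $\bv=\bs_t$ and expectations. Lemma~\ref{lem:kernel}(i) gives $\EE U_b=u_{t-1}^\kappa$, and Lemma~\ref{lem:kernel}(ii) gives $\EE(U_b-M_b)^2\le4\Lambda_t^\kappa$. Averaging over $\kappa$ and using \eqref{eq:zetabar}, we get
\[
\Av_{|\kappa|\le r}|u_t^\kappa-u_{t-1}^\kappa|\le91\eta+2\Av_{|\kappa|\le r}\Lambda_t^\kappa .
\]
Sum over $t$ and apply \eqref{eq:flat}. The total is at most $2+93m\eta\le2+1500\,rm/n$. \qed

\subsection{Proof of Theorem \ref{thm:main}, Proposition \ref{prop:lower} and Corollary \ref{cor:eff}}\label{sec:pfmain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set
\[
c=1/120000,\qquad n_0=\lfloor cn\rfloor,\qquad m=4n_0,\qquad r=\lceil40\sqrt{nL}\,\rceil .
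\]
Recall that $L>1$. If $C$ is large and $L\le n/C$, then $n_0\ge1$, $m\ge2cn$ and $n\ge8m\vee32r$. So Theorem~\ref{thm:bd} applies. Since $r\ge40$ and $m\le n/30000$, the bound in its part (iii) is at most $r/10$. Also $r\ge40k$. Because $r^2/m\le41^2L/(2c)$, we may enlarge $C$ so that
\begin{equation}\label{eq:C}
4\exp(r^2/m-CL)\le1/20 .
\end{equation}

Assume that $Q(n_0,0,e^{-CL})$ is finite, and let $\rho$ be any larger number. Let $\widehat F_0$ be a $(\rho,0,e^{-CL})$-accurate estimator based on $n_0$ observations. Given $\by\in\RR^p$, apply $\widehat F_0$ to the synthetic sample $\by/m+\bz_i-\bar\bz$, $i\in[n_0]$, where the $\bz_i$ are independent standard Gaussian vectors with average $\bar\bz$. Call the result $\widehat F_0[\by]$. If $\by\sim N(m\bmu,4m\bI_p)$, then the synthetic sample consists of $n_0$ independent $N(\bmu,\bI_p)$ vectors.

Fix $\gamma>0$ and a dense sequence $(f_j)$ in $\cM$. With $\sigma^2=2m-1$, define
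\[
h_j(\bv)=\PP\big\{d\big(\widehat F_0[\bv+\sigma\bz],f_j\big)\le\rho+\gamma\big\}.
\]
Let $g_j$ be $\sigma\Phi^{-1}(h_j)$ truncated to $[-r,r]$. It is $1$-Lipschitz by Lemma~\ref{lem:probit}. Write $T_j=T_{g_j}$. Our estimator is
\[
\widehat F(\bX')=f_j\quad\text{for the least $j$ with }T_j(\bX')>0,
\]
and $\widehat F(\bX')=f_1$ if there is no such $j$. It is a Borel map.

If $d(f_i,f_j)>2(\rho+\gamma)$, then $h_i+h_j\le1$, so $g_i+g_j\le0$. By Theorem~\ref{thm:bd}(ii), we conclude that
\begin{equation}\label{eq:pair}
T_i(\bX')>0\ \text{ and }\ T_j(\bX')>0\quad\Longrightarrow\quad d(f_i,f_j)\le2(\rho+\gamma).
\end{equation}

Fix $\bmu\in\Theta$ and choose $j$ with $d(f_j,F(\bmu))\le\gamma$. Let $\bs\sim N(m\bmu,(2m+1)\bI_p)$. Then $\bs+\sigma\bz\sim N(m\bmu,4m\bI_p)$, so $\EE\{1-h_j(\bs)\}\le e^{-CL}$. If $g_j(\bs)<r$, then Lemma~\ref{lem:probit} and $\sigma^2\ge m$ give
\[
1-h_j(\bs)\ge\Phi(-r/\sigma)\ge\tfrac14e^{-r^2/m}.
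\]
By Markov's inequality and \eqref{eq:C}, this has probability at most $1/20$. Hence $\EE g_j(\bs)\ge0.9r$, and Theorem~\ref{thm:bd}(iii) gives $\EE_{\bmu}T_j\ge0.8r$.

By Theorem~\ref{thm:bd}(i) and McDiarmid's inequality,
\[
\PP_{\bmu}\{T_j(\bX)\le0.3r\}\le e^{-r^2/(8n)}\le e^{-L}\le\delta .
\]
Outside this event, every $\bX'$ with $d_H(\bX,\bX')\le k$ satisfies $T_j(\bX')>0.3r-2k>0$. Then \eqref{eq:pair} shows that $d(\widehat F(\bX'),F(\bmu))\le2\rho+3\gamma$. Since $\rho$ and $\gamma$ were arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\widehat F$ be $(\rho,k,\delta)$-accurate. Fix $\bmu$ and the corresponding set $A$. By inner regularity we may take $A$ to be $\sigma$-compact, so that $H=d_H(\bX,A)$ is measurable. The estimator has error at most $\rho$ on the clean sample whenever $H\le k$. McDiarmid's inequality gives
\[
\PP(H=0)\le e^{-2(\EE H)^2/n},\qquad\PP(H\ge k)\le e^{-2(k-\EE H)_+^2/n}.
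\]
The product of the two bounds is at most $e^{-k^2/n}$, and $\PP(H=0)\ge3/4$. So $\PP(H>k)\le\delta\wedge2e^{-k^2/n}$. Write this bound as $e^{-\ell}$. Then $\ell\ge\log4$ and $L\le2\ell+\log2\le3\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eff}]
We use the median trick in a metric space \citep{ny83,hs16}. Take $c'=c/(18C)$, $B=\lceil8CL\rceil$ and $n_1=\lfloor c'n/L\rfloor$. Then $Bn_1\le\lfloor cn\rfloor$. Apply a $(\rho,0,1/4)$-accurate estimator to $B$ disjoint blocks of size $n_1$. With probability at least $1-e^{-B/8}$, more than half of the estimates are within $\rho$ of $F(\bmu)$. Return the first estimate that has more than half of the estimates within distance $2\rho$. On that event such an estimate exists, and its error is at most $3\rho$. Thus $Q(\lfloor cn\rfloor,0,e^{-CL})\le3Q(n_1,0,1/4)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quad}}\label{sec:pfquad}

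The claimed rate changes by at most a constant factor when $n$ or $L$ does. By Proposition~\ref{prop:lower} and Theorem~\ref{thm:main}, it is enough to show that $Q(n,0,e^{-\ell})$ has this order with $\ell$ in place of $L$, for all $\ell\ge\log4$. By sufficiency we observe $\by=\bnu+\bz$ with $\bnu=\sqrt n\bmu$. The lower bounds here and in Section~\ref{sec:pfl1} hold for randomized estimators. With $\tau'=n\tau$, we must show that the error for $\|\bnu\|_2^2$ has order
\begin{equation}\label{eq:target}
\tau'\wedge\big\{\sqrt{\tau'\ell}+s\log(1+\sqrt{p\ell}/s)\big\}.
\end{equation}
We follow \citet{baraud02} and \citet{cct17} and keep track of $\ell$. A similar rate appears in \citet{lgs21}.

\medskip\noindent\emph{Upper bound.} The estimator $0$ has error at most $\tau'$, so we may assume $\ell\le\tau'$. Let $\lambda=0\vee2\log(p\ell/s^2)$ and $\beta=\EE(z_1^2-\lambda)_+$. Use the estimator
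\[
\sum_{j=1}^p\big\{(y_j^2-\lambda)_+-\beta\big\}.
\]
Since $\PP\{(z_1^2-\lambda)_+>w\}\le e^{-(\lambda+w)/2}$, we have $\EE(z_1^2-\lambda)_+^q\le e^{-\lambda/2}2^qq!$ for all integers $q\ge1$. By Bernstein's inequality, with probability at least $1-e^{-\ell}/2$, the terms outside the support $S$ of $\bnu$ contribute at most a constant times
\[
(pe^{-\lambda/2}\ell)^{1/2}+\ell=(s\wedge\sqrt{p\ell})+\ell .
\]
Each term in $S$ differs from $y_j^2-1$ by at most $2\lambda$, because $0\le1-\beta\le\lambda$. Moreover,
\[
\sum_{j\in S}(y_j^2-1)-\|\bnu\|_2^2=2\bnu^T\bz+\sum_{j\in S}(z_j^2-1).
\]
With probability at least $1-e^{-\ell}/2$, the absolute value of this is $\lesssim\sqrt{\tau'\ell}+\sqrt{s\ell}+\ell$. Now $\sqrt{s\ell}\le(s\wedge\sqrt{p\ell})+\ell$ and $\ell\le\sqrt{\tau'\ell}$. Finally, $s\lambda+(s\wedge\sqrt{p\ell})\lesssim s\log(1+\sqrt{p\ell}/s)$. This proves the upper bound in \eqref{eq:target}.

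\medskip\noindent\emph{Lower bound.} We apply Lemma~\ref{lem:chi} twice. First take two vectors supported on the first coordinate, with values $\sqrt{\tau'}$ and $\sqrt{\tau'}-h$, where $h=\sqrt{\tau'}\wedge\frac12\sqrt\ell$. Then $1+\chi^2=e^{h^2}\le e^{\ell/4}$. The functionals differ by at least $h\sqrt{\tau'}\ge\frac12(\tau'\wedge\sqrt{\tau'\ell})$.

Next take $\bnu_0=\mathbf 0$. Let $\bnu$ have independent symmetric entries $\pm h$ on a uniformly random set of size $s$, where
\[
h^2=(\tau'/s)\wedge\log\{1+\sqrt{p\ell}/(2s)\}.
\]
Then $1+\chi^2=\EE(\cosh h^2)^K$, where $K$ is the overlap of two independent supports. Using Theorem~\ref{ref:hoef} and the inequality $\cosh\log(1+u)-1\le u^2/2$, we get
\[
1+\chi^2\le\exp\{s^2p^{-1}(\cosh h^2-1)\}\le e^{\ell/8}.
\]
The functionals differ by $sh^2\ge\frac12\{\tau'\wedge s\log(1+\sqrt{p\ell}/s)\}$. The two bounds together give \eqref{eq:target}. \qed

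\subsection{Proof of Theorem \ref{thm:l1}}\label{sec:pfl1}

As before, it is enough to treat $\by=\bnu+\bz$ and $\ell\ge\log4$. We must show that the error for $\|\bnu\|_1/p$ at failure probability $e^{-\ell}$ has order
\[
\{\log(e+p/\ell)\}^{-1/2}+\sqrt{\ell/p}.
\]
We use a Fourier version of the approximation and moment-matching arguments of \citet{lns99} and \citet{cl11}. It rests on the identity
\begin{equation}\label{eq:abs}
|x|=\frac2\pi\int_0^\infty\frac{1-\cos ux}{u^2}\,du .
\end{equation}

\medskip\noindent\emph{Upper bound.} For $H\ge1$ let
\[
\phi(y)=\frac2\pi\int_0^H\frac{1-e^{u^2/2}\cos uy}{u^2}\,du .
\]
Then $\EE\phi(y_j)$ is the integral \eqref{eq:abs} at $x=\nu_j$, truncated at $H$. So its bias is at most $4/(\pi H)$. The integral $\int_0^Hu^{-1}\sin(uy)\,du$ is uniformly bounded, and $(e^{u^2/2}-1)/u\le ue^{u^2/2}/2$. Hence $|\phi'|\lesssim e^{H^2/2}$. By Gaussian concentration, $p^{-1}\sum_j\phi(y_j)$ has error $\lesssim1/H+e^{H^2/2}\sqrt{\ell/p}$ with probability at least $1-e^{-\ell}$. Take $H^2=1\vee\frac12\log(p/\ell)$.

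\medskip\noindent\emph{Lower bound.} Lemma~\ref{lem:chi}, applied to $\mathbf 0$ and $\frac12\sqrt{\ell/p}\,\one$, gives the term $\sqrt{\ell/p}$. This suffices unless $p/\ell$ exceeds a large universal constant, which we now assume.

Let $w$ be the probability density proportional to $x^{-4}\sin^4(x/4)$. It has a finite second moment. Its Fourier transform $\widehat w$ is nonnegative and vanishes outside $(-1,1)$. So $w(x)(1\pm\cos2x)$ are probability densities. For $H\ge1$, let $\nu^\pm$ be $1/H$ times a draw from them. By \eqref{eq:abs},
\[
\EE|\nu^-|-\EE|\nu^+|=\frac{c_1}H,\qquad c_1=\frac2\pi\int_1^3\frac{\widehat w(u-2)}{u^2}\,du>0 .
\]

Let $y^\pm$ be $\nu^\pm$ plus independent standard normal noise. The difference of the densities of $y^+$ and $y^-$ has Fourier transform $\{\widehat w(u/H-2)+\widehat w(u/H+2)\}e^{-u^2/2}$, which vanishes for $|u|\le H$. So this difference is at most $e^{-H^2/2}$ in absolute value. Use this bound on the interval $|y|\le e^{H^2/6}$ and Chebyshev's inequality outside it. The total variation distance $\gamma$ then satisfies $\gamma\le C_1e^{-H^2/3}$ for a universal $C_1\ge1$. Choose $H^2=3\log(8C_1p/\ell)$, so that $\gamma\le\ell/(8p)$.

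Couple $(\nu^+,y^+)$ and $(\nu^-,y^-)$ so that $y^+=y^-$ with probability $1-\gamma$, and take $p$ independent copies. The event $\by^+=\by^-$ has probability $(1-\gamma)^p\ge e^{-\ell/4}$. Given this event, the differences $|\nu_j^-|-|\nu_j^+|$ are independent and identically distributed. Their second moment is $\lesssim H^{-2}$. Since $\gamma$ is small, the Cauchy--Schwarz inequality shows that their mean is at least $c_1/(2H)$. Since $p$ is large, Chebyshev's inequality shows that their average is at least $c_1/(4H)$ with conditional probability at least $0.9$.

When that happens, any estimator errs by at least $c_1/(8H)$ at one of $\bnu^+$ and $\bnu^-$. As $0.9e^{-\ell/4}>2e^{-\ell}$, the minimax error is at least $c_1/(8H)$. \qed

\subsection{Reference material}\label{sec:ref}

Theorems~\ref{ref:mcd}--\ref{ref:bern} can be found in \citet{blm13}.

\begin{thmx}[McDiarmid's inequality]\label{ref:mcd}
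Suppose a function $T$ of $n$ independent variables changes by at most $\beta$ when one variable changes. Then, for $u\ge0$, each of $\PP(T\ge\EE T+u)$ and $\PP(T\le\EE T-u)$ is at most $\exp\{-2u^2/(n\beta^2)\}$.
\end{thmx}

\begin{thmx}[Gaussian Poincar\'e and concentration inequalities]\label{ref:gauss}
If $f:\RR^p\to\RR$ is $\beta$-Lipschitz, then $\mathrm{Var}\,f(\bz)\le\EE\|\nabla f(\bz)\|_2^2$, and $\PP\{|f(\bz)-\EE f(\bz)|\ge u\}\le2e^{-u^2/(2\beta^2)}$ for $u\ge0$.
\end{thmx}

\begin{thmx}[Bernstein's inequality]\label{ref:bern}
Let $W_1,\dots,W_N$ be independent, with $\sum_i\EE|W_i|^q\le\frac12q!\,v\beta^{q-2}$ for all integers $q\ge2$. Then $|\sum_i(W_i-\EE W_i)|\le\sqrt{2vu}+\beta u$ with probability at least $1-2e^{-u}$.
\end{thmx}

\begin{thmx}[\citealp{h63}, Theorem 4]\label{ref:hoef}
Let $K$ be the size of the intersection of two independent uniform $s$-subsets of $[p]$, and let $K'$ be Binomial$(s,s/p)$. Then $\EE\phi(K)\le\EE\phi(K')$ for every continuous convex function $\phi$.
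\end{thmx}

\begin{thmx}[\citealp{eg15}, Section 3.1]\label{ref:rad}
A Lipschitz function on $\RR^p$ is differentiable almost everywhere. The gradients of two Lipschitz functions agree at almost every point where the functions agree.
\end{thmx}

\end{document}
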